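\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\lem}[2]{\medskip\noindent{\bf Lemma #1.} {\it #2}\smallskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large \textbf{The number of moduli of spectral curves \\ of commuting ordinary differential operators \\ of arbitrary rank with polynomial coefficients}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

In this paper we bound, in arbitrary rank, the number of moduli of the spectral curves of commuting ordinary differential operators with polynomial coefficients, and we describe the families that come close to the bound. Once the rank and the growth of the coefficients are fixed, the pointed spectral curves of large genus $g$ depend on at most $g+10$ parameters, against $3g-2$ for all pointed curves. The constant $10$ is the same for all ranks. The very general member of a family with at least $g$ moduli comes from a curve on a Painlev\'e surface or on a ruled surface over an elliptic curve.

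Let $W_1=\C[x][\pa]$, $\pa=d/dx$, be the Weyl algebra, and let $B\ne\C$ be a commutative subalgebra. By the {\it degree} $D$ of $B$ we mean the greatest common divisor of the total degrees in $x$ and $\pa$ of the elements of $B$. If $B$ has rank $r$ and $L\in B$ has positive order, then $D=r\deg L/{\rm ord}\,L$. Let $\Gamma$ be the normalization of the completed spectral curve of $B$, let $g$ be its genus, and let $P_0\in\Gamma$ be the point at infinity. The {\it number of moduli} $\nu=\nu(\Gamma,P_0)$ is the least transcendence degree over $\Q$ of a field of definition of $(\Gamma,P_0)$. We prove that
\begin{equation}
\nu\le g+3D^2 \quad\mbox{for all } g, \qquad\quad \nu\le g+10\quad\mbox{for } g\ge 12(D^2+1)^2. \label{main}
\end{equation}
Thus the spectral curves of degree $D$ lie in countably many subvarieties of the moduli space of at most this dimension, and no algebraic family of them has more moduli. The algebra $B$ need not be maximal, and ${\rm Spec}\,B$ may have arbitrary singularities.

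Recall what is known about the curves that occur. Commuting operators are connected by an algebraic relation (Burchnall, Chaundy, [1]), and with analytic coefficients every curve occurs in every rank (Krichever, [2]). Polynomial coefficients are much more restrictive. In rank 1 they force genus zero (Makar-Limanov, [3]). Dixmier [4] found the first examples of genus 1, of ranks 2 and 3. Mironov [5] extended them to every genus, and Mokhov [6] reached every genus and every rank $r>1$ by means of the Chebyshev polynomials, which answered the existence question of Gelfand. Further series are due to Oganesyan [7]. In connection with a conjecture of Berest, Mironov and Zheglov [8] showed that every elliptic curve is realized in infinitely many ways up to automorphisms of $W_1$. Davletshina and Mironov [9] did the same for the generic curve of genus 2. The series just mentioned consist of hyperelliptic curves, and their number of moduli does not grow with the genus. We know of no published upper bound of the form (\ref{main}) in any rank $r>1$.

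The surfaces in our answer are well known. A {\it generalized Halphen surface} is a smooth rational surface $S$ such that $K_S^2=0$ and $-K_S$ is nef. Sakai [10] identified those with $\dim|-K_S|=0$ with the spaces of initial conditions of the differential and discrete Painlev\'e equations, and we call them {\it Painlev\'e surfaces}. Curves of anticanonical degree one on such surfaces include the Du Val curves of [11]. Ruled surfaces over an elliptic curve carry the spectral curves of the elliptic solitons of Krichever [12] and of Treibich and Verdier [13]. Links between Painlev\'e surfaces and rings of differential operators were developed by Rains [14].

Two questions are not settled here. We prove no lower bound for the number of moduli. We also do not decide whether every curve is spectral when $D$ is allowed to grow with $g$. We only show that a very general curve would require $D^2\ge (2g-3)/3$.

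The idea of the proof is as follows. The differential equations for the common eigenfunctions form a family parametrized by $\Gamma$. This family maps $\Gamma$ to a variety of dimension at most $D^2+1$. Its irregularity with respect to the spectral parameter behaves like a nef divisor on that variety, and the degree of this divisor on $\Gamma$ is 1, the least possible value. If $\Gamma$ moved too freely, Mori's bend-and-break would produce a curve of smaller degree. We measure irregularity by the lattices of G\'erard and Levelt [15]. Treating it as a nef divisor on the blow-ups of a surface is an idea of Kedlaya [16]. We use the following theorem of Miyaoka and Mori [17] in the form given in [18, Theorem II.5.8].

\medskip
\noindent{\bf Bend-and-break.} {\it Let $\varphi:\Gamma\to Z$ be a morphism from a smooth projective curve to a smooth complex projective variety with $-K_Z\cdot\Gamma>0$, and let $H$ be a nef divisor on $Z$. Then through every point of $\varphi(\Gamma)$ there passes a rational curve $R$ with}
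$$H\cdot R\le 2\dim Z\,\frac{H\cdot\Gamma}{-K_Z\cdot\Gamma}.$$

\medskip

Let us begin with families of differential equations. Put $k=\overline{\Q}$; all fields below contain $k$. A {\it system} over a field $F$ is a module over $F[x][\pa]$ that is finitely generated over $F[x]$. It is free over $F[x]$, so in a basis $e$ it is given by $\pa e=Ae$ with a polynomial matrix $A$. We use the standard properties of differential modules in characteristic zero:
\begin{itemize}
\item spaces of homomorphisms are finite-dimensional over $F$ and commute with extensions of $F$;
\item extension of $F$ preserves and reflects semisimplicity and isomorphism;
\item a simple system over an algebraically closed field stays simple under extension.
\end{itemize}

\lem{1}{A system $V$ over an algebraically closed field $\Omega$ has a smallest algebraically closed field of definition $k_V\subset\Omega$.}

\pf Choose a matrix $A$ of $V$ whose coefficients generate a field of least transcendence degree over $k$, and let $k_V$ be the algebraic closure of this field. Suppose that $V$ also has a matrix $A'$ over an algebraically closed field $k'\subset\Omega$, and that some coefficient $a$ of $A$ does not lie in $k'$. Let $G$ be the change of basis taking $A'$ to $A$, and let $\mathcal R$ be the $k'$-algebra generated by the coefficients of $G$ and $G^{-1}$. Then $a$ is a nonconstant function on the $k'$-variety ${\rm Spec}\,\mathcal R$. Hence there is a $k'$-homomorphism $\pi:\mathcal R\to k'$ with $\pi(a)\in\Q$.

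The matrix $\pi(A)$ is obtained from $A'$ by the change of basis $\pi(G)$, so it is a matrix of $V$. Its coefficients generate a proper quotient of the $k$-algebra generated by the coefficients of $A$. This contradicts the choice of $A$. \qed

For a system $V$ over any field $F$ we write $m(V)$ for the transcendence degree over $k$ of the smallest algebraically closed field of definition of $V\otimes\overline F$.

Now let $v$ be a discrete valuation of $F$, trivial on $k$. Extend it to $F(x)$ by letting the value of a polynomial be the least value of its coefficients. The valuation ring $\OO_v\subset F(x)$ is stable under $\pa$. Let $\Lambda_0\subset V\otimes F(x)$ be the $\OO_v$-span of a basis $e$, and put $\Lambda_{n+1}=\Lambda_n+\pa\Lambda_n$. The operator $\pa$ induces $\OO_v$-linear surjections $\Lambda_n/\Lambda_{n-1}\to\Lambda_{n+1}/\Lambda_n$. So the lengths of these quotients do not increase, and they stabilize at an integer $i_v(V)\ge0$, the {\it irregularity} of $V$ at $v$. For the length $\ell_{n,v}$ of $\Lambda_n/\Lambda_0$ we get
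\begin{equation}
n\,i_v(V)\le \ell_{n,v}\le n\,i_v(V)+{\rm const}. \label{growth}
\end{equation}
Any two lattices are commensurable by an element of $F$, so any lattice may be used in place of $\Lambda_0$ to compute $i_v$. In particular, $i_v=0$ if and only if there is a $\pa$-stable lattice.

Write $\pa^je=A_je$. Let $\Phi_n\subset F$ be the finite set of nonzero coefficients of the maximal minors of the matrix obtained by stacking $A_0=1,A_1,\ldots,A_n$. Then $1\in\Phi_n$ and
\begin{equation}
\ell_{n,v}=\max_{f\in\Phi_n}(-v(f)). \label{height}
\end{equation}

If $F$ is the function field of a complex curve, we put $i(V)=\sum_v i_v(V)$, the sum over all points of its smooth projective model. Only the poles of $A$ contribute. The number $i(V)$ is additive on direct sums. By (\ref{height}), it is multiplied by the degree under a finite extension of $F$. It is unchanged under restriction of scalars to a subfield $F'\supset\C$ of finite index. Indeed, for a point $v$ of $F'$ we may take a lattice over the semilocal ring $\bigcap_{v'|v}\OO_{v'}$. All residue fields are $\C(x)$, so the irregularity of the restriction at $v$ is $\sum_{v'|v}i_{v'}(V)$.

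\medskip

Let us return to the algebra $B$. The leading forms of two commuting elements have proportional powers [4], so elements of $B$ of equal degree have proportional leading forms. Fix $L\in B$ of degree $N>0$. Choosing an element of least degree in each residue class modulo $N$ that occurs, we get a basis of $B$ over $\C[L]$ with $N/D$ elements. The function $\deg/D$ on the fraction field $\C(\Gamma)$ of $B$ is the order of pole at a point $P_0$. Since $N/D=[\C(\Gamma):\C(L)]$, this point is the only pole of $L$, and hence of all elements of $B$. After a linear change of the generators of $W_1$, which preserves degrees, we may assume that
\begin{equation}
L=\pa^N+\sum_{j<N}u_j(x)\pa^j,\qquad \deg u_j\le N-j. \label{L}
\end{equation}

\lem{2}{The module $V=W_1\otimes_B\C(\Gamma)$ is a simple system of rank $D$ over $\C(\Gamma)$. Its irregularity is $1$ at $P_0$ and $0$ at all other points, and $m(V)\le D^2+1$.}

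\pf Over the subfield $\C(\lambda)$, $\lambda=L$, the module $V$ is the quotient of $\C(\lambda)[x][\pa]$ by the left ideal generated by $L-\lambda$. It has the basis $1,\pa,\ldots,\pa^{N-1}$. So $V$ is a system of rank $N/(N/D)=D$ over $\C(\Gamma)$.

A nonzero submodule of $V$ meets $W_1$ in a nonzero left ideal $I$ with $IB\subset I$. The $W_1$-module $W_1/I$ has finite length, so its endomorphism algebra is finite-dimensional. Hence $I$ contains a nonzero element of $B$, and the submodule is all of $V$.

In the basis above the matrix of $\pa$ has no poles at finite $\lambda$, and $\ell_{1,\infty}=1$. Thus $i_\infty\le1$. A $\pa$-stable lattice at $\lambda=\infty$ would be stable under $L$, which is impossible because $L^j\cdot1=\lambda^j$. So $i_\infty=1$. The restriction formula now gives the irregularities on $\Gamma$.

Let $\Omega$ be the algebraic closure of $\C(\Gamma)$, and let $V'$ be a simple summand of $V\otimes\Omega$, of rank $\rho$. Consider the local ring of $\Omega(x)$ at $x=\infty$. By (\ref{L}), the vectors $x^{-j}\pa^j$, $0\le j<N$, span over this ring a lattice that is stable under $x^{-1}\pa$. Its projection to $V'$ has the same property. By the Birkhoff--Grothendieck theorem, $V'$ has a basis $e_1,\ldots,e_\rho$ over $\Omega[x]$ such that the vectors $x^{-d_a}e_a$, for some integers $d_a$, form a basis of the projected lattice. The matrix of $V'$ then satisfies $\deg A_{ab}\le 1+d_a-d_b$.

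The group of changes of basis with $\deg G_{ab}\le d_a-d_b$ acts on the affine space of all such matrices. The dimension of the space exceeds that of the group by at most $\rho^2$. The stabilizer of $A$ consists of scalars, so its orbit has codimension at most $\rho^2+1$. If the orbit has dimension $d$, then some $d$ coordinates map it dominantly to affine $d$-space, and so it contains a point at which these $d$ coordinates are rational. Therefore $m(V')\le\rho^2+1$. Summing over the summands, whose ranks add up to $D$, we get $m(V)\le D^2+1$. \qed

In Lemmas 3--5, $\Gamma$ is any smooth projective complex curve, $g$ is its genus, $V$ is any simple system over $\C(\Gamma)$ with $i(V)=1$, and $m=m(V)$.

\lem{3}{There are a finitely generated field $K_0\subset\C(\Gamma)$ of transcendence degree $m$ over $k$, a system $U$ over $K_0$, and an integer $s\ge1$ such that $U\otimes\C(\Gamma)\cong V^{\oplus s}$ and the following holds. Let $R$ be a curve over an algebraically closed field $k'$, and let $\iota:K_0\to k'(R)$ be a $k$-embedding. Then $U\otimes_\iota k'(R)\cong V_R^{\oplus s}$ for some system $V_R$. If $k'=\C$ and $\iota(K_0)\not\subset\C$, then $i(V_R)\ge1$.}

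\pf Let $\Omega$ be the algebraic closure of $\C(\Gamma)$, and let $V_0$ be the model of $V\otimes\Omega$ over the field $k_V$ of Lemma 1. By uniqueness, $k_V$ is stable under ${\rm Gal}(\Omega/\C(\Gamma))$. Hence $k_V$ is algebraic over $K_1=k_V\cap\C(\Gamma)$, and this Galois group maps onto ${\rm Gal}(k_V/K_1)$. So all conjugates of $V_0$ over $K_1$ are isomorphic to $V_0$.

Take a model of $V_0$ over an extension of $K_1$ of finite degree $s$, and let $U$ be its restriction of scalars to $K_1$. Then $U\otimes k_V\cong V_0^{\oplus s}$. Let $K_0\subset K_1$ be generated by a transcendence basis and the coefficients of a matrix of $U$.

Put $F=k'(R)$ and extend $\iota$ to $k_V\to\overline F$. The system $U\otimes_\iota F$ is semisimple. By Tsen's theorem the endomorphism algebras of its simple summands are fields. So over $\overline F$ each simple summand splits without multiplicities, and nonisomorphic summands have no common constituent. Since $U\otimes_\iota\overline F\cong(V_0\otimes_\iota\overline F)^{\oplus s}$, all multiplicities in $U\otimes_\iota F$ are divisible by $s$. This gives $V_R$, and $V_R\otimes\overline F\cong V_0\otimes_\iota\overline F$.

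Suppose that $k'=\C$ and $i(V_R)=0$, and let $e$ be a basis of $V_R$. By (\ref{growth}), the coefficients of all the matrices $A_j$ have poles of bounded order at finitely many points of $R$. They therefore lie in a finite-dimensional $\C$-subspace of $F$. Thus the $\C[x]$-span of all the vectors $\pa^je_a$ is a system $U_0$ over $\C$, and $V_R$ is a quotient of $U_0\otimes F$. Being semisimple, $V_R$ is defined over $\C$. But the smallest algebraically closed field of definition of $V_0\otimes_\iota\overline F$ is $\iota(k_V)$. So $\iota(K_0)\subset\C$. \qed

Let $Z$ be a smooth projective variety over $k$ with function field $K_0$. The inclusion $K_0\subset\C(\Gamma)$ defines a morphism $\varphi:\Gamma\to Z_\C$. Call a complex point of $Z$ {\it generic} if it lies on no proper subvariety defined over $k$. All but countably many points of $\Gamma$ map to generic points. Every irreducible curve $R\subset Z_\C$ through a generic point gives an embedding $K_0\to\C(R)$ whose image is not contained in $\C$. So $i(V_R)\ge1$ for every such curve.

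\lem{4}{The map $\varphi$ is birational onto its image, and $Z$ can be chosen so that $-K_Z\cdot\Gamma\le2m$.}

\pf The map is not constant, since $i(V)\ne0$. If it has degree $d$ onto its image $R$, then $1=i(V)=d\cdot i(V_R)$, so $d=1$.

Form the sets $\Phi_n\subset K_0$ for the system $U$. Choose $Z$ so that the map to projective space with coordinates $\Phi_n$ is a morphism, and let $H$ be the pull-back of a hyperplane. It is nef. By (\ref{height}), for a curve $R$ through a generic point we have $H\cdot R=\sum_v\ell_{n,v}$, computed for $U\otimes\C(R)$. So (\ref{growth}) gives
$$H\cdot R\ge ns\,i(V_R)\ge ns,\qquad H\cdot\Gamma\le ns+c,$$
where $c$ does not depend on $n$. If $-K_Z\cdot\Gamma>0$, apply bend-and-break at a generic point of $\varphi(\Gamma)$. We obtain
$$-K_Z\cdot\Gamma\le 2m\,\frac{ns+c}{ns}.$$
For large $n$ the right-hand side is less than $2m+1$. \qed

We fix such a $Z$. To count parameters we recall the usual estimate by the normal sheaf. Let $X$ be a smooth projective variety over an algebraically closed field $k'\subset\C$, and let $\varphi:\Gamma\to X_\C$ be birational onto its image. Let $w$ be the transcendence degree over $k'$ of the Chow point $t$ of the image. Then $t$ is a generic point of a $w$-dimensional $k'$-variety $T$ parametrizing distinct curves. After shrinking $T$, their normalizations form a smooth family.

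Let $\NN$ be the quotient of $\varphi^*T_X/T_\Gamma$ by its torsion. The natural map from the tangent space of $T$ at $t$ to $H^0(\NN)$ is injective. Otherwise it would have a kernel over an open subset of $T$, and along a trajectory of a local vector field in this kernel the image curve would not move. Thus
\begin{equation}
w\le h^0(\NN),\qquad \deg\NN\le 2g-2-K_X\cdot\Gamma. \label{normal}
\end{equation}
If the curves of the family sweep out $X$, then by generic smoothness these sections generate $\NN$ at a general point.

Put $\psi(d)=\max(d/2,\,d-g)$. By the theorems of Clifford and Riemann--Roch, a line bundle of degree $d\ge0$ on $\Gamma$ satisfies $h^0\le1+\psi(d)$. The function $\psi$ is increasing and convex, and $\psi(0)=0$. Hence $\psi(d)+\psi(d')\le\psi(d+d')$.

From now on $w$ and $\NN$ refer to $X=Z$ and $k'=k$, unless stated otherwise. The bundle $\NN$ has rank $m-1$, has degree at most $2g-2+2m$, and is generically generated by its sections.

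\lem{5}{We have $w\le g+3m-3$. The pair $(\Gamma,V)$ is defined over a field of transcendence degree $w$. If $\Gamma$ admits a map of degree $\gamma$ to $\PP^1$, then $(\Gamma,V)$ is also defined over a field of transcendence degree at most $3\gamma m-3$.}

\pf If $h^0(\NN)>{\rm rk}\,\NN$, take a subbundle $\FF_1\subset\NN$ of least rank with $h^0(\FF_1)>{\rm rk}\,\FF_1$. Repeat with $\NN/\FF_1$, and so on. We obtain a filtration with quotients $\FF_1,\ldots,\FF_q$ and a last quotient $\mathcal G$, possibly zero. The bundle $\mathcal G$ is generically generated and $h^0(\mathcal G)={\rm rk}\,\mathcal G$; in particular $\deg\mathcal G\ge0$.

Let $\FF_j$ have rank $\rho_j$, degree $d_j$, and $\rho_j+\sigma_j$ independent sections. We use an argument of Paranjape and Ramanan [19]. By minimality, any $\rho_j$ independent sections of $\FF_j$ are independent at a general point. Their wedge product defines a morphism from a Grassmannian of dimension $\rho_j\sigma_j$ to $\PP(H^0(\det\FF_j))$. This morphism is a linear projection of the Pl\"ucker embedding without base points, so it is finite. Therefore
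\begin{equation}
\rho_j\sigma_j\le h^0(\det\FF_j)-1\le\psi(d_j),\quad \sum_j d_j\le2g-2+2m,\quad w\le m-1+\sum_j\sigma_j. \label{PR}
\end{equation}
It follows that $w\le m-1+\psi(2g-2+2m)=g+3m-3$.

Let $k'$ be the algebraic closure of the field generated by the Chow point. By Lemma 4, $\Gamma$ is the normalization of a curve $R$ defined over $k'$. By Lemma 3, the system $V_R$ over $k'(R)$ is a model of $V$.

For the last assertion let $V_1$ be the restriction of scalars of $V$ to $\C(\PP^1)$. Then $i(V_1)=1$. Also $m(V_1)\le\gamma m$, because over the algebraic closure $V_1$ is a sum of $\gamma$ conjugates of $V$. If $U_1\subset V_1$ is a simple subsystem, then the subsystems $fU_1$, $f\in\C(\Gamma)$, span $V$. So $V_1$ is a sum of copies of $U_1$, and $i(V_1)=1$ shows that $V_1$ is simple.

By what we have proved, applied in genus zero, $(\PP^1,V_1)$ is defined over an algebraically closed field $k''$ of transcendence degree at most $3\gamma m-3$. By Tsen's theorem ${\rm End}\,V_1$ is a field. It is a finite extension of $\C(\PP^1)$ defined over $k''$, and so is each of its intermediate fields. One of these is $\C(\Gamma)$. Hence $\Gamma$ is defined over $k''$, and so is $V$, which is $V_1$ together with the action of $\C(\Gamma)$. \qed

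Since $P_0$ is the only point at which $V$ has nonzero irregularity, it is defined over any algebraically closed field of definition of $(\Gamma,V)$. So Lemmas 2 and 5 already give the first inequality in (\ref{main}).

Let us consider the families that are close to this bound. In Lemmas 6--8, $V$ is the system of Lemma 2, and we assume that
\begin{equation}
\nu(\Gamma,P_0)\ge g\ge12m^2. \label{large}
\end{equation}
Then $w\ge g$, and so $m\ge2$. By Lemma 5 the gonality $\gamma$ of $\Gamma$ satisfies $g\le3\gamma m-3$, whence $\gamma>4m$.

\lem{6}{There are a countable algebraically closed field $k_1\subset\C$ and a surface $Y\subset Z_{k_1}$ containing $\varphi(\Gamma)$ such that $\varphi(\Gamma)$ is a generic member of a family of curves on $Y$, defined over $k_1$, of dimension $w_1\ge g-m+1$.}

\pf Consider the filtration in the proof of Lemma 5. Clearly $q\ge1$. Suppose that $q\ge2$. Each $\det\FF_j$ has at least two sections, so
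$$\gamma\le d_j\le2g-2+2m-\gamma.$$
The Clifford index of $\Gamma$ is at least $\gamma-3$ (Coppens, Martens, [20]). So if $h^1(\det\FF_j)\ge2$, then $\sigma_j\le(d_j-\gamma+3)/2$. If $h^1(\det\FF_j)\le1$, then $\sigma_j\le d_j-g+1$. In both cases $\sigma_j\le d_j/2+m-\gamma/2$. Now (\ref{PR}) gives
$$w\le(m-1)+(g-1+m)+2(m-\gamma/2)=g+4m-2-\gamma<g,$$
a contradiction.

Thus $q=1$. By (\ref{PR}), $\sigma_1\ge g-m+1$ and $\rho_1\sigma_1\le g+2m-2$. As $g>4m$, this forces $\rho_1=1$. A section of $\mathcal G=\NN/\FF_1$ that vanishes at a general point is zero. So every section of $\NN$ vanishing at a general point is a section of the line bundle $\FF_1$.

Take $p\in\Gamma$ very general, put $z=\varphi(p)$, and let $k_1$ be the algebraic closure of $k(z)$. The pair $(t,p)$ has transcendence degree $w+1$ over $k$, the point $z$ has transcendence degree $m$, and $p$ is algebraic over $k(t,z)$. Hence the locus $T_1$ of $t$ over $k_1$ has dimension $w_1=w+1-m$.

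The curves of $T_1$ pass through $z$. So the tangent vectors of $T_1$ at $t$ give sections of $\NN$ vanishing at $p$, which are sections of $\FF_1$. The map from the total space of this family to $Z$ therefore has rank 2 at its generic point. We let $Y$ be the closure of its image. \qed

\lem{7}{There are a smooth projective surface $S$ over $k_1$, birational to $Y$, and an effective nef divisor $\Delta$ on $S$ with the following properties. We have $\Delta\cdot\Gamma=1$, and $\Gamma$ meets $\Delta$ at $P_0$. Moreover $\Delta\cdot R\ge1$ for every curve $R$ through a very general point of $S_\C$ and for every $(-1)$-curve $R$.}

\pf The surface $Y$ contains a generic point of $Z$, so $K_0\subset k_1(Y)$. On a smooth projective $k_1$-surface $Y'$ with a birational morphism to $Y$ put
$$H_n(Y')=\sum_E\ell_{n,E}\,E,\qquad \Delta(Y')=\frac1s\sum_Ei_E\,E.$$
Here $E$ runs over the prime divisors, and $\ell_{n,E}$ and $i_E$ are computed for $U\otimes\C(Y)$. All these divisors are supported on the poles of the matrix of $U$. By (\ref{height}), $H_n(Y')$ belongs to a linear system without fixed components, so it is nef. By (\ref{growth}), the divisors $H_n(Y')/ns$ are at least $\Delta(Y')$ and converge to it. So $\Delta(Y')$ is nef.

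The coefficients of $\Delta(Y')$ are integers. To see this, take a curve $R$ that passes through a point lying over a generic point of $Z$ and crosses $E$ transversally at a very general point $v$. By (\ref{height}), $\ell_{n,E}=\ell_{n,v}$ for all $n$. Hence $i_E=s\,i_v(V_R)$ by Lemma 3.

If $\pi:Y''\to Y'$ is the blow-up of a point, with exceptional curve $E$, then $\Delta(Y'')=\pi^*\Delta(Y')-aE$ for an integer $a$, and $\Delta(Y'')^2=\Delta(Y')^2-a^2$. Choose $Y'$ for which the nonnegative integer $\Delta(Y')^2$ is least, and put $\Delta=\Delta(Y')$. Then $\Delta(Y'')=\pi^*\Delta$ for every sequence of blow-ups $\pi:Y''\to Y'$.

Let $R\subset Y'_\C$ be a curve through a point lying over a generic point of $Z$, and let $v$ be a point of its normalization. Choose $\pi$ so that the map with coordinates $\Phi_n$ is a morphism on $Y''$. Then $\ell_{n,v}$ is the multiplicity at $v$ of the restriction of $H_n(Y'')$ to $R$. We have
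$$ns\,\pi^*\Delta\le H_n(Y'')\le\pi^*H_n(Y'),$$
and none of these divisors contains $R$. Restricting to $R$, dividing by $ns$ and letting $n\to\infty$, we find that $i_v(V_R)$ is the multiplicity of $\Delta|_R$ at $v$. So $\Delta\cdot R=i(V_R)$. This proves the assertions about $\Gamma$ and about curves through a very general point.

Finally, contract one after another the $(-1)$-curves of $\Delta$-degree zero. At each step $\Delta$ is the pull-back of its image, so the properties already proved are preserved. \qed

\lem{8}{Either $S$ is a Painlev\'e surface and $\Delta\in|-K_S|$, or $S$ is a $\PP^1$-bundle over an elliptic curve and $-K_S\cdot\Gamma\in\{1,2\}$.}

\pf Write $K=K_S$ and $d=2g-2-K\cdot\Gamma$. By (\ref{normal}), applied to $S$ over $k_1$,
\begin{equation}
g-m+1\le w_1\le1+\psi(d). \label{w1}
\end{equation}
Since $g>2m$, this gives $\psi(d)>g/2$, and so $d>g$. By adjunction $\Gamma^2\ge d>1$, where $\Gamma$ also denotes the image curve on $S$. The Hodge index theorem gives $\Delta^2\,\Gamma^2\le(\Delta\cdot\Gamma)^2=1$. Hence $\Delta^2=0$, and $S\ne\PP^2$.

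The divisor $K+2\Delta$ is nef. Indeed, by the cone theorem it is enough to test it on $(-1)$-curves and on the fibres of a $\PP^1$-bundle. These have $K$-degree at least $-2$ and, by Lemma 7, $\Delta$-degree at least $1$. In particular $K\cdot\Delta\ge0$. This number is even, because $\Delta^2=0$.

The class $\Gamma-\frac12(\Gamma^2)\Delta$ has square zero and has positive product with $\Delta$. So it lies in the closure of the positive cone, and its product with $K+2\Delta$ is nonnegative:
$$K\cdot\Gamma+2\ge\tfrac12\,\Gamma^2\,(K\cdot\Delta).$$
If $K\cdot\Delta\ge2$, we get $2g-d\ge\Gamma^2\ge d$, contrary to $d>g$. Hence $K\cdot\Delta=0$. By the Hodge index theorem the nef class $K+2\Delta$ is then proportional to $\Delta$. So $K$ is numerically equivalent to $a\Delta$ with $a=K\cdot\Gamma\ge-2$, and $K^2=0$.

Suppose that $a\ge0$, so that $K$ is nef. On a surface with nef canonical class, an effective nef divisor with $\Delta^2=K\cdot\Delta=0$ is supported in fibres of an elliptic fibration [21, Chapter 7]. A very general fibre has $\Delta$-degree zero, which contradicts Lemma 7.

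Thus $a=-1$ or $a=-2$, and $S$ is birationally ruled with $K^2=0$. If $S$ is irregular, it is a $\PP^1$-bundle over an elliptic curve. If $S$ is rational, it contains a $(-1)$-curve $E$, and $-1=a\,\Delta\cdot E$ gives $a=-1$. Then $\Delta\in|-K|$. A moving part of $|-K|$ would have $\Delta$-degree zero, so $\dim|-K|=0$. \qed

We can now state the result in full.

\medskip

{\bf Theorem.} {\it Let $B\ne\C$ be a commutative algebra of ordinary differential operators with polynomial coefficients, of arbitrary rank and of degree $D$. Let $(\Gamma,P_0)$ be its normalized spectral curve, of genus $g$ and gonality $\gamma$, and let $\nu$ be the number of moduli of $(\Gamma,P_0)$. Then
$$\nu\le g+3D^2,\qquad \nu\le3\gamma(D^2+1)-3.$$
If $g\ge12(D^2+1)^2$, then
$$\nu\le g+10.$$
If $g\ge12(D^2+1)^2$ and $\nu\ge g$, then $\Gamma$ is the normalization of a curve on a surface $S$ of one of the following two kinds:

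{\rm 1)} $S$ is a Painlev\'e surface, $-K_S\cdot\Gamma=1$, and $P_0$ is the point at which $\Gamma$ meets the anticanonical divisor;

{\rm 2)} $S$ is a $\PP^1$-bundle over an elliptic curve and $-K_S\cdot\Gamma\in\{1,2\}$.}

\medskip

\pf The first two inequalities follow from Lemmas 2 and 5. Let $g\ge12(D^2+1)^2$ and $\nu\ge g$. Then (\ref{large}) holds, and Lemmas 6--8 give the surface $S$. It remains to show that $\nu\le g+10$.

In case 1), contract five $(-1)$-curves successively. The result is a weak del Pezzo surface of degree 5. There are only finitely many of these up to isomorphism [22, Chapter 8], so all of them are defined over $k$. Hence $S$, together with its unique anticanonical divisor, is defined over an algebraically closed field $k'$ of transcendence degree at most 10. By (\ref{normal}), the Chow point of $\Gamma$ has transcendence degree over $k'$ at most the number of sections of a line bundle of degree at most $2g-1$, that is, at most $g$. The point $P_0$ is determined by the curve and the divisor. So $\nu\le g+10$.

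In case 2), the surface depends on at most 2 parameters, by Atiyah's classification of bundles on an elliptic curve [23]. By (\ref{normal}) the curve depends on at most $g+1$ further parameters, and $P_0$ on at most one more. So $\nu\le g+4$. \qed

{\bf Examples.}

1) The algebras of Dixmier and Mironov, which contain
$$L=(\pa^2+x^3+\alpha)^2+g(g+1)x,$$
have degree 3. Every commutative algebra of degree 3 satisfies $\nu\le g+27$, and $\nu\le g+10$ for $g\ge1200$.

2) The algebras of rank $r$ constructed in [6] from the Chebyshev polynomials have degree $\max(r,4)$. More generally, let an algebra of rank $r$ contain an operator $\pa^N+\sum_{j<N}u_j(x)\pa^j$ with $\deg u_j\le\kappa(N-j)$, where $\kappa\ge1$. Then $D\le\kappa r$. So $\nu\le g+10$ as soon as $g\ge12(\kappa^2r^2+1)^2$.

3) A very general curve of genus $g\ge2$ has $3g-3$ moduli. It is not birational to the spectral curve of any commutative subalgebra of $W_1$ with $3D^2<2g-3$, whatever point is placed at infinity.

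4) For hyperelliptic curves $\nu\le6D^2+3$, independently of the genus. Thus in any fixed degree a series of hyperelliptic examples has a bounded number of moduli, even if singular models of the curves are allowed.

\smallskip

\begin{center}
\bf {References}
\end{center}

\smallskip

[1] J.L. Burchnall, T.W. Chaundy. Commutative ordinary differential operators. {\it Proc. London Math. Society}, ser. 2, {\bf 21} (1923), 420--440.

[2] I.M. Krichever. Commutative rings of ordinary linear differential operators. {\it Functional Anal. Appl.}, {\bf 12}:3 (1978), 175--185.

[3] L. Makar-Limanov. Centralizers of rank one in the first Weyl algebra. {\it SIGMA}, {\bf 17} (2021), 052, 13 pp.

[4] J. Dixmier. Sur les alg\`ebres de Weyl. {\it Bull. Soc. Math. France}, {\bf 96} (1968), 209--242.

[5] A.E. Mironov. Self-adjoint commuting differential operators and commutative subalgebras of the Weyl algebra. arXiv:1107.3356.

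[6] O.I. Mokhov. Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients. arXiv:1303.4263.

[7] V. Oganesyan. Commuting differential operators of rank 2 with polynomial coefficients. arXiv:1409.4058.

[8] A.E. Mironov, A.B. Zheglov. Commuting ordinary differential operators with polynomial coefficients and automorphisms of the first Weyl algebra. arXiv:1503.00485.

[9] V.N. Davletshina, A.E. Mironov. On commuting ordinary differential operators with polynomial coefficients corresponding to spectral curves of genus two. arXiv:1606.01346.

[10] H. Sakai. Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations. {\it Comm. Math. Phys.}, {\bf 220} (2001), 165--229.

[11] E. Arbarello, A. Bruno, G. Farkas, G. Sacc\`a. Explicit Brill--Noether--Petri general curves. {\it Comment. Math. Helv.}, {\bf 91} (2016), 477--491.

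[12] I.M. Krichever. Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles. {\it Functional Anal. Appl.}, {\bf 14}:4 (1980), 282--290.

[13] A. Treibich, J.-L. Verdier. Solitons elliptiques. In: The Grothendieck Festschrift, Vol. III. Birkh\"auser, Boston, 1990, 437--480.

[14] E.M. Rains. The birational geometry of noncommutative surfaces. arXiv:1907.11301.

[15] R. G\'erard, A.H.M. Levelt. Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires. {\it Ann. Inst. Fourier}, {\bf 23}:1 (1973), 157--195.

[16] K.S. Kedlaya. Good formal structures for flat meromorphic connections, I: Surfaces. {\it Duke Math. J.}, {\bf 154} (2010), 343--418.

[17] Y. Miyaoka, S. Mori. A numerical criterion for uniruledness. {\it Ann. of Math.}, {\bf 124} (1986), 65--69.

[18] J. Koll\'ar. Rational curves on algebraic varieties. Springer, Berlin, 1996.

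[19] K. Paranjape, S. Ramanan. On the canonical ring of a curve. In: Algebraic Geometry and Commutative Algebra, Vol. II. Kinokuniya, Tokyo, 1988, 503--516.

[20] M. Coppens, G. Martens. Secant spaces and Clifford's theorem. {\it Compositio Math.}, {\bf 78} (1991), 193--212.

[21] L. B\u{a}descu. Algebraic surfaces. Springer, New York, 2001.

[22] I.V. Dolgachev. Classical algebraic geometry: a modern view. Cambridge University Press, 2012.

[23] M.F. Atiyah. Vector bundles over an elliptic curve. {\it Proc. London Math. Society}, ser. 3, {\bf 7} (1957), 414--452.

\bigskip
\bigskip

\begin{center}
{\large \bf {Abstract}}
\end{center}

\bigskip

We bound the number of moduli of the spectral curves of commutative subalgebras of the first Weyl algebra, in arbitrary rank. If the total degrees of the operators have greatest common divisor $D$, then the normalized spectral curves of genus $g$ have at most $g+3D^2$ moduli, and at most $g+10$ moduli for $g\ge12(D^2+1)^2$. In this range every spectral curve with at least $g$ moduli is the normalization of a curve of anticanonical degree one on a Painlev\'e surface or of a curve on a ruled surface over an elliptic curve. The proof applies bend-and-break to the irregularity of the equations for the common eigenfunctions.

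\end{document}
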